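\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\bad}{\Omega_{\mathrm{bad}}}
\newcommand{\far}{\Omega_{\mathrm{far}}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Sharp stability of the Erd\H{o}s--Herzog--Piranian lemniscate in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

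\begin{abstract}
Among monic polynomials $p$ of degree $n\ge 2$, the lemniscate $\{z:|p(z)|=1\}$ is longest for $z^n-1$. This was shown by Tao for large $n$ and by Zhang for all $n$. We determine how much shorter every other lemniscate is. Up to absolute constants, the loss of length is the smaller of $n$ and $\min_{z_0}\sum_\zeta\log(1+|\zeta-z_0|)$, where $\zeta$ runs over the critical points of $p$ and $z_0$ over the lemniscate. This proves a heuristic of Tao for connected lemniscates, and corrects it in general. When most of the critical points coincide on the lemniscate, we also find the exact asymptotic of the loss.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Erd\H{o}s--Herzog--Piranian conjecture}

Let $p$ be a monic polynomial of degree $n\geq 2$. For $R>0$ put
$$E_R=E_R(p)\coloneqq\{z\in\C:|p(z)|<R\}.$$
The curve $\partial E_1(p)$ is the \emph{lemniscate} of $p$, and we write $\ell(p)$ for its length. Erd\H{o}s, Herzog, and Piranian \cite[Problem 12]{EHP} conjectured that $\ell(p)$ is largest for $p_0(z)\coloneqq z^n-1$, whose length is
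\begin{equation}\label{l0}
\ell_0\coloneqq\ell(p_0)=2^{1/n}B\Big(\frac12,\frac1{2n}\Big)=2n+O(1),\qquad \ell_0\geq 2n.
\end{equation}
After a long series of partial results, some of which appear in Table \ref{table}, Tao \cite{tao} proved the conjecture for sufficiently large $n$. Zhang \cite{zhang} then gave a proof, partly computer-assisted, in every degree.

\begin{theorem}[{\cite[Theorem 1.1]{zhang}}]\label{zhang}
One has $\ell(p)\leq\ell_0$, with equality if and only if $p(z)=(z-z_0)^n-e^{i\alpha}$ for some $z_0\in\C$ and $\alpha\in\R$.
\end{theorem}

This paper concerns the size of the deficit $\ell_0-\ell(p)$. Tao proposed an answer in terms of the $n-1$ critical points $\zeta$ of $p$, which we always count with multiplicity. Call $p$ \emph{normalized} if its $z^{n-1}$ coefficient is zero and $p(0)\le0$. This can be arranged by a translation and a rotation $p(z)\mapsto e^{-in\alpha}p(e^{i\alpha}z)$. For normalized $p$ set
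\begin{equation}\label{size}
\|p\|\coloneqq\sum_\zeta|\zeta|+n|1+p(0)|^{1/n}.
\end{equation}
According to \cite[Heuristic 1.1]{tao}, the deficit should behave like a constant multiple of $\|p\|$.

Two results point in this direction. Fryntov and Nazarov \cite[\S\S5--6]{FN} analyzed the deficit in a neighborhood of $p_0$, with both the neighborhood and the constants depending on $n$. Tao \cite[\S12]{tao} bounded it below by $c\|p\|$ when $n$ is large and $p$ is a maximizer, for which he first shows $\|p\|=o(1)$. Zhang's proof also works with a maximizer; its quantitative input concerns preimages of lines and the diameter of the set of critical values. None of these arguments gives the order of the deficit for a general polynomial.

\begin{table}[ht]
\begin{tabular}{|c|c|c|}
\hline
Upper bound for $\ell(p)$ & Hypotheses & Reference\\
\hline
$9.173n$ & & Eremenko--Hayman \cite{EH}\\
$2\pi n$ & & Danchenko \cite{dan}\\
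$2n+O(n^{7/8})$ & & Fryntov--Nazarov \cite{FN}\\
\hline
$\ell_0$ & $n=2$ & Eremenko--Hayman \cite{EH}\\
$\ell_0$ & $p$ near $p_0$ & Fryntov--Nazarov \cite{FN}\\
$\ell_0$ & $n$ large & Tao \cite{tao}\\
$\ell_0$ & & Zhang \cite{zhang}\\
\hline
$\ell_0\exp(-c\D(p)/n)$ & & Theorem \ref{main}(i)\\
\hline
\end{tabular}
\smallskip
\caption{Upper bounds for the length of the lemniscate.}\label{table}
\end{table}

\subsection{Main results}

Let $\omega(r)\coloneqq r$ for $0\le r\le1$ and $\omega(r)\coloneqq1+\log r$ for $r\geq1$, so that $\omega(r)$ is comparable to $\log(1+r)$. Define
\begin{equation}\label{D-def}
K_p(z_0)\coloneqq\sum_\zeta\omega(|\zeta-z_0|),\qquad \D(p)\coloneqq\min_{z_0\in\partial E_1(p)}K_p(z_0).
\end{equation}
The quantity $\D(p)$ is the cost of gathering all the critical points at one point of the lemniscate. It is invariant under translations and rotations, and it vanishes exactly in the equality cases of Theorem \ref{zhang}.

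\begin{theorem}[Main theorem]\label{main}
There are absolute constants $c,C>0$ such that the following hold for every monic polynomial $p$ of degree $n\geq2$.
\begin{itemize}
\item[(i)] One has $\ell(p)\leq\ell_0\exp(-c\D(p)/n)$.
\item[(ii)] One has $\ell(p)\geq\ell_0-C\D(p)$.
\item[(iii)] Suppose that all but $k\le(n-1)/2$ of the critical points coincide at a point $z_0$ of the lemniscate. Then $\D(p)=K_p(z_0)$, and
$$\big|\ell_0-\ell(p)-2\D(p)\big|\leq C\bigg(n^{-1/3}+\Big(\frac{k+\D(p)}n\Big)^{1/2}\bigg)\D(p).$$
\end{itemize}
\end{theorem}

Parts (i) and (ii) together give
\begin{equation}\label{two-sided}
\ell_0-\ell(p)\asymp\min(n,\D(p)),
\end{equation}
with absolute constants and no hypothesis on $n$ or $p$. Part (iii) shows that $2\omega(r)$ is the exact asymptotic price of moving one critical point a distance $r=e^{o(n)}$ from the others. There is a simple explanation. If $r\le1$, the move erases two of the $2n$ spokes of $\partial E_1(p_0)$ up to radius $r$. If $r>1$, it erases them entirely, and also shrinks the remaining spokes by the factor $r^{-1/n}$.

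\begin{corollary}[Tao's heuristic]\label{cor}
Let $p$ be normalized. Then
$$\min\big(n,\log(1+\|p\|)\big)\ll\ell_0-\ell(p)\ll\|p\|.$$
If $\overline{E_1(p)}$ is connected, then $\ell_0-\ell(p)\asymp\|p\|$.
\end{corollary}

The logarithm cannot be removed. For $p(z)=z^{n-1}(z-n)-1$, part (iii) gives the deficit $(2+o(1))\log n$, whereas the normalization of $p$ has size \eqref{size} comparable to $n$.

\begin{remark}
We use Theorem \ref{zhang} only once, in a compactness argument for part (i) in bounded degree. Part (i) for large $n$, and parts (ii) and (iii) for all $n$, are independent of it and of the main theorem of \cite{tao}. We do not compute $c$ or $C$, and we do not know their best values.
\end{remark}

\subsection{Methods of proof}

Let $\psi\coloneqq p''/p'$. Fryntov and Nazarov \cite{FN} converted $\ell(p)$ into an area integral by Stokes' theorem, and gained a factor $1/\pi$ by averaging an oscillating phase. Tao \cite{tao} developed this into a comparison of arclength with the measure $\frac1\pi|\psi|\,dA$, and related the loss of length to the defect in the triangle inequality $|\psi(z)|\le\sum_\zeta|z-\zeta|^{-1}$. We use all these ideas, as well as his device of deleting a disk that the lemniscate avoids.

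The error terms in Tao's comparison do not vanish at $p_0$, so in \cite{tao} the finer estimates are made region by region, for maximizers. The new ingredient here is a global version of the comparison which is \emph{exact} at $p_0$. Suppose that $p(0)=-1$. The three functions
\begin{equation}\label{FQY}
F\coloneqq p+1,\qquad Q\coloneqq\frac{zp'}n,\qquad Y\coloneqq\frac{n-1}n\,\frac{p'}{\psi}
\end{equation}
all equal $z^n$ when $p=p_0$. We choose the vector field in Stokes' theorem so that, when $F=Y$, its divergence is positive precisely inside the lemniscate. The domain of integration can then be discarded, and $F$ replaced by $|Q|e^{i\arg Y}$, at no cost for $p_0$. Two further integrations by parts, one angular and one radial, are also exact for $p_0$. The total error is $o(K_p(0))$ throughout the range $K_p(0)=o(n)$, however small $K_p(0)$ may be. No connectedness is needed, and the argument bounds $\ell(p)$ from both sides.

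\subsection{Organization of the paper}

Section \ref{notation} fixes notation. Sections \ref{stokes}--\ref{defect} develop the tools. Section \ref{initial} handles polynomials with $\D(p)\gg n$. Section \ref{asymptotic} proves the asymptotic formula just described. Section \ref{high} deduces the lower bound on the deficit in high degree, and Section \ref{final} treats bounded degree and completes the proofs.

\section{Notation}\label{notation}

We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$ with $C$ absolute, and $X\asymp Y$ if $X\ll Y\ll X$. Subscripts indicate parameters on which $C$ may depend. The open disk with center $z_0$ and radius $r$ is $D(z_0,r)$, and $\DD\coloneqq D(0,1)$. Integrals over planar sets are taken with respect to area $dA$. As in \cite{tao}, $\rad[S]\coloneqq(|S|/\pi)^{1/2}$ is the radius of a disk with the same area as $S$. Throughout,
$$m\coloneqq n-1,\qquad \psi(z)=\sum_\zeta\frac1{z-\zeta}.$$

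The function $\omega(r)=\min(r,1)+\log^+r$ is increasing, subadditive and $1$-Lipschitz, and $\log(1+r)\le\omega(r)\le r$. In particular
\begin{equation}\label{lip}
K_p(z)\le K_p(z')+m|z-z'|.
\end{equation}

We need three standard estimates. P\'olya's inequality \cite{polya} states that
\begin{equation}\label{polya}
\rad[E_R(q)]\le R^{1/\deg q}
\end{equation}
for every nonconstant monic polynomial $q$. A change of variables and Cauchy--Schwarz give
\begin{equation}\label{dirichlet}
\int_{E_R}|p'|^2=\pi nR^2,\qquad \int_S|p'|\ll\sqrt n\,\rad[S]\quad\text{for }S\subset E_3.
\end{equation}
Finally, for any $\xi\in\C$ and measurable $S$, rearrangement gives
\begin{equation}\label{riesz}
\int_S\frac{dA}{|z-\xi|}\le2\pi\rad[S],\qquad\text{and hence}\qquad \int_S\Big(|\psi|+\Big|\frac{\psi'}\psi\Big|\Big)\ll n\rad[S].
\end{equation}
For the second bound, note that $\psi'/\psi$ is a sum of fewer than $2n$ terms $\pm1/(z-\xi)$.

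We identify vector fields with complex-valued functions $X$, so that $\dv X=2\Re\partial X$, where $\partial$ is the Wirtinger derivative. For meromorphic $f$ one has
\begin{equation}\label{wirt}
\partial|f|=\frac{|f|}2\frac{f'}f,\qquad \partial\frac{|f|}f=-\frac12\frac{|f|}f\frac{f'}f,\qquad \partial\arg f=\frac1{2i}\frac{f'}f.
\end{equation}
Our vector fields are bounded, are $C^1$ off a finite set, and have locally integrable gradient. Removing small disks about the singular points shows that the divergence theorem applies to them.

\section{An application of Stokes' theorem}\label{stokes}

Put $\mu\coloneqq m/(2n)\in[\frac14,\frac12)$ and $a\coloneqq1-\mu/2$. For $w\in\C$, $t\ge0$ and $\gamma\in\R/2\pi\Z$, define
\begin{align*}
V(w)&\coloneqq(w-1)\big(1+a-a|w-1|^2\big),\\
H(w,t,\gamma)&\coloneqq\frac t\mu\big(1+a-2a|w-1|^2\big)-\Re\big(V(w)e^{-i\gamma}\big).
\end{align*}
The function $H$ is affine in $t$, and on bounded sets it is bounded and Lipschitz, uniformly in $n$. When $\gamma$ appears as a function of $z$, it denotes $\arg Y=\arg p'-\arg\psi$, with $Y$ as in \eqref{FQY}.

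\begin{lemma}[Length as an area integral]\label{area}
Let $\chi\colon\C\to[0,1]$ be smooth and equal to $1$ on $\partial E_1$. Then
$$\ell(p)=\int_{E_1}\chi\,|\psi|\,H(F,|Y|,\gamma)+O\Big(\int_\C|\nabla\chi|\Big).$$
\end{lemma}

\begin{proof}
The field $X\coloneqq V(F)|p'|/p'$ is $O(1)$ on $E_1$. On $\partial E_1$ it equals the outward unit normal $p|p'|/p'$. By \eqref{wirt},
$$\dv X=2\big(1+a-2a|p|^2\big)|p'|-\Re\Big(V(F)\frac{|p'|}{p'}\psi\Big).$$
Since $2|p'|=|\psi||Y|/\mu$ and $\psi|p'|/p'=|\psi|e^{-i\gamma}$, this equals $|\psi|H(F,|Y|,\gamma)$. Now apply the divergence theorem to $\chi X$.
\end{proof}

The constant $a$ was chosen to make $H$ factor on the diagonal. If $w=te^{i\gamma}$, then $1-|w-1|^2=2t(\cos\gamma-t/2)$, and a short computation gives
\begin{equation}\label{factor}
H(te^{i\gamma},t,\gamma)=\Big(\cos\gamma-\frac t2\Big)\big(1+2at\cos\gamma+(b-a)t^2\big),\qquad b\coloneqq\frac{2a(1+a)}\mu.
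\end{equation}
The second factor is positive, because $b-a>a^2$. Thus for $t>0$ the expression \eqref{factor} is positive if and only if $|te^{i\gamma}-1|<1$. We set
$$\theta(t,\gamma)\coloneqq\max\big(H(te^{i\gamma},t,\gamma),0\big),\qquad \theta_0(t)\coloneqq\frac1{2\pi}\int_0^{2\pi}\theta(t,\gamma)\,d\gamma,$$
$$\Theta(t,\gamma)\coloneqq\int_0^\gamma\big(\theta(t,s)-\theta_0(t)\big)\,ds.$$
These functions are $2\pi$-periodic in $\gamma$, vanish for $t\geq2$, and are bounded and Lipschitz uniformly in $n$. For each $t$, the function \eqref{factor} vanishes for at most two values of $\gamma$, so $\theta_0$ and $\Theta$ are $C^1$ by dominated convergence. Since $\theta(0,\gamma)=\max(\cos\gamma,0)$, we have $\theta_0(0)=1/\pi$. Applying Lemma \ref{area} to $p_0$ gives
\begin{equation}\label{model}
\ell_0=\int_\C\frac m{|z|}\,\theta_0(|z|^n)\,dA.
\end{equation}

A crude use of Lemma \ref{area} already handles very large values of $\D(p)$.

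\begin{lemma}[Crude bound]\label{crude}
One has $\ell(p)\ll n\exp(-\D(p)/n)$.
\end{lemma}

\begin{proof}
Let $R\coloneqq\rad[E_1]\le1$. Lemma \ref{area}, \eqref{dirichlet} and \eqref{riesz} give $\ell(p)\ll\int_{E_1}(|p'|+|\psi|)\ll nR$.

By \eqref{dirichlet} and Jensen's inequality, the mean of $\sum_\zeta\log|z-\zeta|=\log|p'/n|$ over $E_1$ is at most $\log(1/R)$. By rearrangement, the mean of each $\log^+(1/|z-\zeta|)$ is at most $\log(1/R)+\frac12$. Hence some $z\in E_1$ satisfies $\sum_\zeta\log^+|z-\zeta|\le n\log(1/R)+m/2$. This point lies within distance $R\le 1$ of $\partial E_1$. By \eqref{lip}, $\D(p)\le n\log(1/R)+3n$, and the claim follows.
\end{proof}

\section{Elementary bounds}\label{elem}

We first compare the sum in \eqref{D-def} with Tao's size \eqref{size}.

\begin{lemma}\label{size-lem}
If $p$ is normalized, then $\frac1{10}\|p\|\le\min_{z_0\in\partial E_1}\sum_\zeta|\zeta-z_0|\le\|p\|$.
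\end{lemma}

\begin{proof}
The roots of $p+1$ lie on the lemniscate, and their product has modulus $|1+p(0)|$. So one of them satisfies $|z_0|\le|1+p(0)|^{1/n}$, which gives the upper bound.

Conversely, let $z_0\in\partial E_1$ and $S\coloneqq\sum_\zeta|\zeta-z_0|$. The critical points sum to zero, so $|z_0|\le S/m$. Hence $\sum_\zeta|z-\zeta|\le2S$ on the segment $[0,z_0]$, and in particular $\sum_\zeta|\zeta|\le2S$. By the arithmetic-geometric mean inequality, $|p'|\le n(2S/m)^m$ on this segment. As $p(0)\le0$, we get $|1+p(0)|\le|p(z_0)-p(0)|\le n(2S/m)^n$. Thus $n|1+p(0)|^{1/n}\le8S$.
\end{proof}

For the rest of this section we assume that
\begin{equation}\label{hyp}
p(0)=-1,\qquad K\coloneqq K_p(0)\le\eps_0n,\qquad n\geq n_0,
\end{equation}
where $\eps_0>0$ is a sufficiently small absolute constant and $n_0$ is a sufficiently large one. Let $k$ be the number of nonzero critical points, and put
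$$w_\zeta\coloneqq\frac\zeta{z-\zeta},\qquad \beta\coloneqq\frac1m\sum_\zeta w_\zeta,\qquad \sigma\coloneqq\frac1m\sum_\zeta|w_\zeta|.$$
Then $|\beta|\le\sigma$, and
\begin{equation}\label{beta}
z\psi=m(1+\beta),\qquad Y=\frac Q{1+\beta}.
\end{equation}
The next lemma plays the role of the approximate formula for $p$ in \cite[\S6]{tao}.

\begin{lemma}[Pointwise comparison]\label{point}
At any point where $\sigma\le1/4$, one has $|F-Q|\le|Q|/3$ and
$$F=Q(1+O(\sigma)),\qquad Y=Q(1+O(\sigma)),\qquad F=Y(1+O(\sigma^2)).$$
\end{lemma}

\begin{proof}
We have $F(z)=z\int_0^1p'(tz)\,dt$ and $p'(tz)/p'(z)=\prod_\zeta(t-(1-t)w_\zeta)$. Expanding the product and evaluating the beta integrals gives
$$\frac FQ=\sum_{j=0}^m(-1)^j\binom mj^{-1}e_j,$$
where $e_j$ is the $j$-th elementary symmetric function of the $w_\zeta$. By Maclaurin's inequality, the $j$-th term has modulus at most $\sigma^j$. So $|F/Q-1+\beta|\le\frac43\sigma^2$, and the claims follow from \eqref{beta}.
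\end{proof}

All our integrands will be supported in $\Omega\coloneqq\{|F|<2\}\cup\{|Q|<2\}$, which contains $E_1$. There are two exceptional sets,
$$\bad\coloneqq\{z\in D(0,2):\sigma>1/4\},\qquad \far\coloneqq\Omega\setminus D(0,2).$$

\begin{lemma}[Size estimates]\label{sizes}\
\begin{itemize}
\item[(i)] On $D(0,1/2)$ one has $|p'|\le e^{-n/2}$, and hence $|F|,|Q|\le e^{-n/2}|z|$.
\item[(ii)] One has $\int_S\sigma\ll\frac Kn\rad[S]$ for $S\subset D(0,2)$. Moreover $\|\sigma\|_{L^{3/2}(D(0,2))}\ll K/n$, and
$$\mathcal R\coloneqq n\int_{D(0,2)}\frac{\sigma^{3/2}}{|z|}\,dA\ll\Big(\frac kn\Big)^{1/2}K.$$
\item[(iii)] One has $\rad[\bad]\ll K/n$ and $\rad[\far]\ll(K/n)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\log(1+2r)\le2\omega(r)$, on $D(0,1/2)$ we have $|p'|\le n2^{-m}\prod_\zeta(1+2|\zeta|)\le n2^{-m}e^{2K}$. This gives (i).

For each $\zeta$ and $S\subset D(0,2)$,
$$\int_S|w_\zeta|\ll\omega(|\zeta|)\rad[S],\qquad \|w_\zeta\|_{L^{3/2}(D(0,2))}\ll\omega(|\zeta|),\qquad \int_{D(0,2)}\frac{|w_\zeta|^{3/2}}{|z|}\ll\omega(|\zeta|).$$
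If $|\zeta|>4$ these hold because $|w_\zeta|\le2$. Otherwise they follow from \eqref{riesz}, from local integrability, and from the substitution $z\mapsto\zeta z$, respectively. Now sum over $\zeta$, using $\sigma^{3/2}\le m^{-3/2}k^{1/2}\sum_\zeta|w_\zeta|^{3/2}$ for the last estimate. This gives (ii). Taking $S=\bad$ gives the first part of (iii).

Let $j\le4K$ be the number of critical points outside $D(0,1/4)$. If $j=0$, then for $|z|\geq2$ we have $\sigma\le1/7$ and $|Q|\geq2(7/4)^m$, so $\far$ is empty by Lemma \ref{point}. Suppose $j\geq1$, and let $q$ be the monic polynomial whose roots are these $j$ points. For $|z|\geq2$ we have $|p'|\geq(7/4)^{m-j}|q|$. So the part of $\far$ where $|p'|\le(5/4)^n$ lies in $\{|q|<e^{-n/5}\}$. By \eqref{polya}, its area-equivalent radius is at most $e^{-n/(5j)}\ll(j/n)^2$. On the rest of $\far$ we have $|Q|>2$, so this part lies in $E_3$. By \eqref{dirichlet}, its area is $O(n(4/5)^{2n})$, and so its area-equivalent radius is $O(n^{-2})$. This proves (iii).
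\end{proof}

\section{The defect in the triangle inequality}\label{defect}

The following is a variant of the results of \cite[\S7]{tao} that allows distant critical points.

\begin{lemma}\label{defect-lem}
Suppose that at least half of the critical points lie in $D(0,1/4)$. Then there is a point $z_1\in D(0,1/4)$ such that
$$2m-\frac1\pi\int_\DD|\psi|\geq c\sum_\zeta\min(|\zeta-z_1|,1),$$
where $c>0$ is absolute.
\end{lemma}

\begin{proof}
Put $d(\zeta,\zeta')\coloneqq4\pi-\int_\DD\big|\frac1{z-\zeta}+\frac1{z-\zeta'}\big|$, which is nonnegative by \eqref{riesz}. Writing $2m\psi$ as a sum over ordered pairs of critical points, we obtain
$$2m-\frac1\pi\int_\DD|\psi|\geq\frac1{2\pi m}\sum_{\zeta,\zeta'}d(\zeta,\zeta').$$
By averaging over $\zeta'\in D(0,1/4)$, it suffices to show that $d(\zeta,\zeta')\gg\min(|\zeta-\zeta'|,1)$ for such $\zeta'$. If $|\zeta|\geq3$, then $\int_\DD|z-\zeta|^{-1}\le\pi/2$, and the claim is clear. If $|\zeta|<3$, then the disk $D(\zeta',|\zeta-\zeta'|/8)$ lies in $\DD$. Integrating the defect in the triangle inequality over this disk and rescaling gives
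$$d(\zeta,\zeta')\geq|\zeta-\zeta'|\int_{D(0,1/8)}\bigg(\frac1{|z|}+\frac1{|z-1|}-\Big|\frac1z+\frac1{z-1}\Big|\bigg)\,dA.$$
The last integral is a positive constant.
\end{proof}

\section{An initial bound on the deficit}\label{initial}

\begin{proposition}\label{macro}
For each $\eps>0$ there is $c_\eps>0$ such that $\ell(p)\le(2-c_\eps)n$ whenever $\D(p)\geq\eps n$ and $n$ is sufficiently large depending on $\eps$.
\end{proposition}

\begin{proof}
It suffices to show that $\D(p)=o(n)$ along any sequence of polynomials with $n\to\infty$ and $\ell(p)\geq(2-o(1))n$.

We use the following case of Tao's Stokes estimate \cite[Theorem 1.3]{tao}. Let $\lambda>0$ be a constant, and let $U$ be either empty or an open disk disjoint from $\partial E_1$. Then
$$\ell(p)\le\frac1\pi\int_{E_2\setminus U}|\psi|+O\bigg(\int_{E_2}|p'|+\lambda|E_2|+\int_{E_2\cap\{|\psi|\geq\lambda/2\}}\Big|\frac{\psi'}\psi\Big|+\rad[U]\bigg).$$
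Take $\lambda=\sqrt n$. The first two error terms are $O(\sqrt n)$ by \eqref{polya} and \eqref{dirichlet}. In the third, the disks $D(\zeta,n^{-2})$ contribute $O(1)$ by \eqref{riesz}. Elsewhere the integrand is at most $2\lambda^{-1}\sum_\zeta|z-\zeta|^{-2}$, which contributes $O(\sqrt n\log n)$. Hence, if $\rad[U]\le1$,
\begin{equation}\label{near}
\sum_\zeta\int_{E_2\setminus U}\frac{dA}{|z-\zeta|}\geq(2\pi-o(1))n.
\end{equation}

By \eqref{polya} and \eqref{riesz}, each summand is at most $2\pi+o(1)$. Taking $U=\emptyset$, we see that all but $o(n)$ of the critical points satisfy $\int_{E_2}|z-\zeta|^{-1}=2\pi-o(1)$. For these points,
$$\int_{E_2\triangle D(\zeta,1)}\Big|\frac1{|z-\zeta|}-1\Big|=\pi+|E_2|-\int_{E_2}\frac{dA}{|z-\zeta|}\le o(1),$$
and so $|E_2\triangle D(\zeta,1)|=o(1)$. They therefore lie within $o(1)$ of each other. After a translation we have
$$|E_2\triangle\DD|=o(1),\qquad \sum_\zeta\min(|\zeta|,1)=o(n).$$

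Fix $0<\delta<1/2$. If $U=D(0,\delta)$ were disjoint from the lemniscate for infinitely many terms of the sequence, then all but $o(n)$ of the summands in \eqref{near} would be at most $2\pi(1-\delta)+o(1)$, which is impossible. So $\dist(0,\partial E_1)=o(1)$.

Next let $S\coloneqq\{1-\delta<|z|<1\}$. The function $\log|z-\zeta|-\log^+|\zeta|$ has mean at least $\log(1-\delta)$ on $S$, and it is bounded in $L^2(\DD)$ uniformly in $\zeta$. Since $|S\setminus E_2|=o(1)$, its mean on $S\cap E_2$ is at least $\log(1-\delta)-o(1)$. On the other hand, by \eqref{dirichlet} and Jensen's inequality, the mean of $\log|p'/n|$ on $S\cap E_2$ is bounded above by a constant depending only on $\delta$. Summing over $\zeta$ gives $\sum_\zeta\log^+|\zeta|\le(2\delta+o(1))n$. As $\delta$ is arbitrary, $K_p(0)=o(n)$, and \eqref{lip} gives $\D(p)=o(n)$.
\end{proof}

\section{An asymptotic formula}\label{asymptotic}

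In this section we assume \eqref{hyp} and keep the notation of Section \ref{elem}. Put
$$L\coloneqq\sum_\zeta\log^+|\zeta|\le K,\qquad \eta\coloneqq n^{-1/3}+(K/n)^{1/2}.$$
Note that $K^2/n\le\eta K$.

\begin{proposition}\label{key}\
\begin{itemize}
\item[(i)] One has $\ell(p)=\ell_0-2K+O\big(\eta K+(k/n)^{1/2}K\big)$.
\item[(ii)] Let $U$ be empty, or let $U=D(z_1,d/2)$, where $0<d\le K/n$ and $D(z_1,d)\subset D(0,1/2)$ is disjoint from $\partial E_1$. Then
$$\ell(p)\le\ell_0-2L-\bigg(2m-\frac1\pi\int_{\DD\setminus U}|\psi|\bigg)+O(\eta K).$$
\end{itemize}
\end{proposition}

If $U$ is empty, let $\chi\equiv1$. Otherwise let $\chi\colon\C\to[0,1]$ be smooth, vanish on $U$, equal $1$ outside $D(z_1,d)$, and satisfy $|\nabla\chi|\ll1/d$. In either case $\int|\nabla\chi|\ll K/n$.

The proof consists of three lemmas. We repeatedly use the bound
\begin{equation}\label{far}
\int_{\far}\Big(|\psi|+\Big|\frac{\psi'}\psi\Big|+\sqrt n+1_{E_1}|p'|\Big)\ll\frac{K^2}n,
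\end{equation}
which follows from Lemma \ref{sizes}(iii), \eqref{dirichlet} and \eqref{riesz}.

\begin{lemma}[Removing the domain of integration]\label{stepA}
One has
$$\ell(p)\le\int_\C\chi|\psi|\,\theta(|Q|,\gamma)+O(\eta K).$$
If $\chi\equiv1$, then the reverse inequality holds with an additional error $O(\mathcal R)$.
\end{lemma}

\begin{proof}
Put $\Delta\coloneqq1_{E_1}|F-Y|+1_\Omega\min(|F-Q|,1)$. We claim that, almost everywhere,
\begin{equation}\label{pointwise}
-O\big(\Delta+1_\Omega\min(\sigma,1)^2\big)\le1_{E_1}H(F,|Y|,\gamma)-\theta(|Q|,\gamma)\le O(\Delta).
\end{equation}

The upper bound is trivial outside $E_1$. On $E_1$ we have $|F|<2$. If $|Q|>3$, then $H\ll1+|Y|\ll\Delta$. If $|Q|\le3$, then both $|Y|-|Q|$ and $F-|Q|e^{i\gamma}$ are $O(\Delta)$. Hence
$$H(F,|Y|,\gamma)=H(|Q|e^{i\gamma},|Q|,\gamma)+O(\Delta)\le\theta(|Q|,\gamma)+O(\Delta).$$

For the lower bound, both terms in the middle of \eqref{pointwise} vanish outside $\Omega$. On $\Omega$ they are $O(1+\Delta)$, which suffices when $\sigma>1/4$. When $\sigma\le1/4$, Lemma \ref{point} shows that $F,Q,Y=O(1)$ on $\Omega$, that $|Y|=|F|+O(\sigma^2)$, and that $\gamma=\arg F+O(\sigma^2)$. By \eqref{factor},
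$$1_{E_1}H(F,|Y|,\gamma)=\theta(|F|,\arg F)+O(\sigma^2)=\theta(|Q|,\gamma)+O(\sigma^2+\Delta).$$
This proves \eqref{pointwise}.

Since $|\psi|\le m(1+\sigma)/|z|$, we have $\int_\Omega|\psi|\min(\sigma,1)^2\ll\mathcal R+K^2/n$ by \eqref{far}. In view of Lemma \ref{area}, it remains to show that $\int|\psi|\Delta\ll\eta K$. We split $\Omega$ into three parts, and use $|\psi||Y|\le|p'|$.

On $\far$ we have $|\psi|\Delta\ll|\psi|+1_{E_1}|p'|$, and \eqref{far} applies.

On $\bad$ we have $|\psi|\Delta\ll|z\psi|+1_{E_1}|p'|$; when $|z|<1/2$ this uses Lemma \ref{sizes}(i). Here $|z\psi|\ll n\sigma$. By Lemma \ref{sizes} and \eqref{dirichlet}, the contribution is $O((K+\sqrt n)\rad[\bad])=O(\eta K)$.

On the remaining set $\Omega'$, Lemma \ref{point} gives $F,Q=O(1)$ and $|\psi|\Delta\ll n\sigma|Q|/|z|=\sigma|p'|$. Thus $\int_{\Omega'}|p'|^2\ll n$ by \eqref{dirichlet}. Also $|p'|=n|Q|/|z|\ll n$ on $\Omega'$, again using Lemma \ref{sizes}(i) near the origin. By H\"older's inequality, the contribution is
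$$\ll\|\sigma\|_{L^{3/2}(\Omega')}\|p'\|_{L^3(\Omega')}\ll\frac Kn\,n^{2/3}\le\eta K.\qedhere$$
\end{proof}

\begin{lemma}[Angular averaging]\label{stepB}
One has $\int_\C\chi|\psi|\big(\theta(|Q|,\gamma)-\theta_0(|Q|)\big)=O(\eta K)$.
\end{lemma}

\begin{proof}
Put $\mathcal E\coloneqq\psi'/\psi+\psi/m$. Since $1/(z-\zeta)=(1+w_\zeta)/z$, we have
\begin{equation}\label{variance}
|\psi\mathcal E|=\frac1{|z|^2}\Big|\sum_\zeta(w_\zeta-\beta)^2\Big|\le\frac1{|z|^2}\sum_\zeta|w_\zeta|^2.
\end{equation}
Let $X\coloneqq i\Theta(|Q|,\gamma)|\psi|/\psi$, a bounded field supported in $\{|Q|\le2\}$. Write $\Theta_t,\Theta_\gamma$ for the partial derivatives of $\Theta$. By \eqref{wirt},
$$\dv X=\Re\bigg[\frac{|\psi|}\psi\bigg(\Theta_\gamma\Big(\psi-\frac{\psi'}\psi\Big)+i\Theta_t|Q|\Big(\psi+\frac1z\Big)-i\Theta\frac{\psi'}\psi\bigg)\bigg].$$
Substitute $\psi'/\psi=-\psi/m+\mathcal E$ and discard the purely imaginary terms. By \eqref{beta}, the imaginary part of $|\psi|/(z\psi)$ is $O(\min(\sigma,1)/|z|)$. We obtain
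$$\dv X=\frac nm|\psi|(\theta-\theta_0)+O\Big(|\mathcal E|+\frac{|Q|}{|z|}\min(\sigma,1)\Big).$$

Let $\tau\coloneqq\tau_0(|z\psi|/\sqrt n)$, where $\tau_0\colon\R\to[0,1]$ is a fixed smooth function equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. The gradient of $\tau$ is supported where $\sqrt n\le|z\psi|\le2\sqrt n$, and there
$$|\nabla\tau|\ll\Big|\frac{\psi'}\psi+\frac1z\Big|\ll|\mathcal E|+\frac1{|z|}.$$
Since $\int\dv(\chi\tau X)=0$, the integral in the lemma is
$$\ll\frac Kn+\int_{|Q|<2}\bigg(\frac{|Q|}{|z|}\min(\sigma,1)+1_{|z\psi|\le2\sqrt n}\frac{\sqrt n}{|z|}+1_{|z\psi|\geq\sqrt n}|\mathcal E|\bigg).$$
The part outside $D(0,2)$ is controlled by \eqref{far}. We estimate the three terms on $D(0,2)$.

In the first term $|Q|/|z|\le4$, by Lemma \ref{sizes}(i). It contributes $O(K/n)$ by Lemma \ref{sizes}(ii).

The second term is supported in $\bad$, by \eqref{beta}. It contributes $O(K/\sqrt n)$ by \eqref{riesz} and Lemma \ref{sizes}(iii).

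For the third term, let $N$ be the union of the disks $D(\zeta,|\zeta|/n^2)$ with $0<|\zeta|\le4$. Then $\rad[N]\ll K/n^2$, so $\int_N|\mathcal E|\ll K/n$ by \eqref{riesz}. By \eqref{variance}, the rest is at most
$$\frac1{\sqrt n}\sum_\zeta\int_{D(0,2)\setminus N}\frac{|w_\zeta|^2}{|z|}\,dA.$$
Each integral is $O(1)$ if $|\zeta|>4$. Otherwise the substitution $z\mapsto\zeta z$ shows that it is $O(|\zeta|\log n)$. The total is $O(Kn^{-1/2}\log n)=O(\eta K)$.
\end{proof}

For the last step we use polar coordinates $z=re^{i\alpha}$. Put
$$\kappa\coloneqq|\psi|-\partial_r\log|p'|=\frac mr\big(|1+\beta|-\Re(1+\beta)\big),$$
so that
\begin{equation}\label{kappa}
0\le\kappa\ll\frac nr\min(\sigma^2,\sigma)\le\frac nr\sigma^{3/2}.
\end{equation}
The mean of $r\partial_r\log|p'|$ on the circle $|z|=r$ is the number of critical points in $D(0,r)$. Since $K-L=\sum_\zeta\min(|\zeta|,1)$, it follows that
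\begin{equation}\label{disk}
\frac1\pi\int_\DD|\psi|=2m-2(K-L)+\frac1\pi\int_\DD\kappa.
\end{equation}

\begin{lemma}[Radial integration]\label{stepC}
One has
$$\int_\C\chi|\psi|\,\theta_0(|Q|)=\ell_0-2L-2m+\frac1\pi\int_\DD\chi|\psi|+O(\eta K).$$
\end{lemma}

\begin{proof}
On $D(0,1/2)$ we have $\theta_0(|Q|)=\frac1\pi+O(e^{-n/2})$, by Lemma \ref{sizes}(i). By \eqref{kappa} and Lemma \ref{sizes}(ii), the integral of $\kappa$ is $O(K)$ over this disk, and is $O(n(K/n)^{3/2})=O(\eta K)$ over $D(0,2)\setminus D(0,1/2)$. Also $\int(1-\chi)|\psi|\ll K$ by \eqref{riesz}. Using \eqref{far} as well, the left-hand side of the lemma is
$$I+\frac1\pi\int_\DD\kappa-\frac1\pi\int_\DD(1-\chi)|\psi|+O(\eta K),\qquad I\coloneqq\int_{D(0,2)}\theta_0(|Q|)\,\partial_r\log|p'|\,dA.$$
By \eqref{disk}, it suffices to show that
\begin{equation}\label{I}
I=\ell_0-2K+O(\eta K).
\end{equation}

Define $\Phi(x)\coloneqq\int_x^\infty\theta_0(e^y)\,dy$ and $G\coloneqq\Phi+\Phi'$. Both vanish for $x\geq\log2$. Since $\theta_0(0)=1/\pi$ and $\theta_0'=O(1)$,
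\begin{equation}\label{G}
G'(x)=-\tfrac1\pi1_{x<0}+O(e^{-|x|}).
\end{equation}
Let $v\coloneqq\log|Q|$, so that $\partial_r\log|p'|=\partial_rv-1/r$. Integration by parts along rays gives
\begin{equation}\label{parts}
I=\int_0^2\int_0^{2\pi}G(v)\,d\alpha\,dr-2\int_0^{2\pi}\Phi(v(2e^{i\alpha}))\,d\alpha.
\end{equation}
For $p=p_0$, this identity and \eqref{model} show that
\begin{equation}\label{model2}
\ell_0=2\pi\int_0^\infty G(n\log r)\,dr.
\end{equation}

Now split $v=v_0+u$, where
$$v_0\coloneqq n\log r+L,\qquad u\coloneqq\sum_\zeta\Big(\log\Big|1-\frac\zeta z\Big|-\log^+|\zeta|\Big).$$
Each summand of $u$ has norm $O(\min(|\zeta|,1))$ in $L^1(D(0,1/2))$, and also in $L^3(d\alpha)$ on any circle with $1/2\le r\le2$. Indeed, for $|\zeta|\geq1/4$ these norms are uniformly bounded. For $|\zeta|<1/4$ the summand is $O(|\zeta|/r)$ when $r\geq2|\zeta|$, and its integral in absolute value over $D(0,2|\zeta|)$ is $O(|\zeta|^2)$. Therefore
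\begin{equation}\label{u}
\int_{D(0,1/2)}|u|\,dA\ll K,\qquad \int_0^{2\pi}|u(re^{i\alpha})|^3\,d\alpha\ll K^3\quad(1/2\le r\le2).
\end{equation}
On the circle $r=2$ we have $\Phi(v)\ll\max(|u|-n/2,0)\ll|u|^3/n^2$. So the boundary term in \eqref{parts} is $O(K^3/n^2)=O(\eta K)$.

In the first term of \eqref{parts}, write
$$G(v)=G(v_0)-\frac u\pi1_{v_0<0}+\rho.$$
By \eqref{model2}, a rescaling, and \eqref{l0}, the term $G(v_0)$ contributes
$$e^{-L/n}\ell_0=\ell_0-2L+O\big((K+K^2)/n\big).$$

The condition $v_0<0$ means $r<R\coloneqq e^{-L/n}$, and $1/2<R\le1$. For $r\le1$, the mean of $u$ on the circle of radius $r$ is $\sum_\zeta\log^+(\min(|\zeta|,1)/r)$. The integral of this sum over $0<r<1$ is $K-L$. Its integral over $R<r<1$ is $O(K^2/n)$, since at most $2K$ terms are nonzero there, each is $O(1)$, and $1-R\le K/n$. Thus the term linear in $u$ contributes $-2(K-L)+O(K^2/n)$.

It remains to bound $\rho$. For $r<1/2$, both $e^v$ and $e^{v_0}$ are at most $re^{-n/2}$. So \eqref{G} gives $\rho\ll re^{-n/2}|u|$, which contributes $O(e^{-n/2}K)$ by \eqref{u}. For $1/2\le r\le2$, we apply \eqref{G} separately in the cases $|u|\le|v_0|/2$ and $|u|>|v_0|/2$, obtaining
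$$\rho\ll|u|e^{-|v_0|/2}+\min\big(|u|,|u|^3/v_0^2\big).$$
In this range $dr\asymp dv_0/n$. By \eqref{u}, the contribution is
$$\ll\frac1n\int_\R\Big(Ke^{-|x|/2}+\min(K,K^3/x^2)\Big)\,dx\ll\frac{K+K^2}n.$$
Adding the contributions proves \eqref{I}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Part (ii) follows from the three lemmas, since $\chi\le1_{\C\setminus U}$. For (i), take $\chi\equiv1$. The three lemmas and \eqref{disk} give
$$\ell(p)=\ell_0-2K+\frac1\pi\int_\DD\kappa+O(\mathcal R+\eta K).$$
Now use \eqref{kappa} and Lemma \ref{sizes}(ii).
\end{proof}

\section{Stability in high degree}\label{high}

\begin{proposition}\label{micro}
There are absolute constants $\eps,c>0$ and $n_1$ such that $\ell(p)\le\ell_0-c\D(p)$ whenever $n\geq n_1$ and $\D(p)\le\eps n$.
\end{proposition}

\begin{proof}
Translate and rotate so that the minimum in \eqref{D-def} is attained at $0$ and $p(0)=-1$. Then $K=\D(p)$, and we may assume $K>0$. For small $\eps$ and large $n_1$, the hypothesis \eqref{hyp} holds. At most $4K\le m/2$ critical points lie outside $D(0,1/4)$, so Lemma \ref{defect-lem} provides a point $z_1$. Put $T\coloneqq\sum_\zeta\min(|\zeta-z_1|,1)$. We will show that
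\begin{equation}\label{goal}
\ell(p)\le\ell_0-c'K+O(\eta K),
\end{equation}
where $c'>0$ and the implied constant do not depend on $\eps$ or $n_1$. This suffices, since $\eta\le n_1^{-1/3}+\eps^{1/2}$.

If $2T+L\geq K/100$, then \eqref{goal} follows from Lemma \ref{defect-lem} and Proposition \ref{key}(ii) with $U=\emptyset$.

Suppose instead that $2T+L<K/100$. Whenever $|\zeta-z_1|>1$ we have $\log|\zeta-z_1|\le\log^+|\zeta|+1$. Hence $K_p(z_1)\le2T+L<K/100$. By \eqref{lip} and the minimality of $K$, the lemniscate avoids $D(z_1,d)$, where $d\coloneqq K/(2m)\le K/n$. This disk lies in $D(0,1/2)$, so we may take $U=D(z_1,d/2)$ in Proposition \ref{key}(ii). At most $2T/d\le m/50$ critical points lie outside $U$, and each of the others satisfies $\int_U|z-\zeta|^{-1}\geq\pi d/4$. By \eqref{riesz},
$$2m-\frac1\pi\int_{\DD\setminus U}|\psi|\geq\frac1\pi\sum_\zeta\int_U\frac{dA}{|z-\zeta|}\geq\frac{md}8=\frac K{16}.$$
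This gives \eqref{goal} again.
\end{proof}

\section{The final result}\label{final}

For bounded $n$ we need a local estimate near $p_0$. We obtain it by the method of \cite[\S6]{FN}, using the following consequence of \cite[\S5, Lemma 1]{FN}.

\begin{lemma}[Fryntov--Nazarov]\label{FN}
Let $f(z)=z^n+\sum_{j=2}^nb_jz^{n-j}$, where $b_n$ is real and $\max_j|b_j|=1$. There is $\delta>0$ such that, for all large $A$, the curve $\{\Re f=0\}$ has length at most $2nA-\delta$ in $D(0,A)$.
\end{lemma}

\begin{proposition}[Local estimate]\label{local}
Fix $n\geq2$. If $\D(p)$ is sufficiently small depending on $n$, then $\ell_0-\ell(p)\asymp_n\D(p)$.
\end{proposition}

\begin{proof}
All constants in this proof may depend on $n$. Normalize $p$, write $F=z^n+\sum_{j=2}^na_jz^{n-j}$, and put $s\coloneqq\max_j|a_j|^{1/j}$. Then $a_n$ is real and $s\asymp\|p\|$. If $\D(p)\le1$, then $\|p\|\asymp\D(p)$ by Lemma \ref{size-lem}. So it suffices to show that any sequence of such polynomials with $s\to0$, $s>0$, has a subsequence along which $(\ell_0-\ell(p))/s$ is bounded and is eventually at least a positive constant. We may assume that $f_s(z)\coloneqq s^{-n}F(sz)$ converges to a polynomial $f$ as in Lemma \ref{FN}.

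For $|z|$ larger than a constant multiple of $s$, the function $F^{1/n}=z+O(s^2/|z|)$ has a univalent inverse $g$, with
$$F(g(u))=u^n,\qquad g(u)=u+O(s^2/|u|),\qquad g'(u)=1+O(s^2/|u|^2).$$
Fix a large $A$. The map $g$ sends $\partial E_1(p_0)\cap\{|u|>As\}$ into $\partial E_1(p)$, and the rest of $\partial E_1(p)$ lies in $D(0,A's)$ for some $A'=A+O(1/A)$. Near the origin, $\partial E_1(p_0)$ has arclength $2n(1-r^{2n}/4)^{-1/2}\,dr$ between the circles of radii $r$ and $r+dr$. So the image under $g$ has length
$$\ell_0-\big(2nA+O(1/A)+o(1)\big)s.$$
In particular $\ell_0-\ell(p)\le O(As)$.

After division by $s$, the lemniscate becomes the curve $\{2\Re f_s=s^n|f_s|^2\}$, which meets each line at most $2n$ times. Almost every line is transversal to $\{\Re f=0\}$ and to the circle $|z|=A'$, and avoids the common points of these two curves. For such a line, the number of intersections with the rescaled lemniscate in $D(0,A')$ converges to the corresponding number for $\{\Re f=0\}$. By the Crofton formula, dominated convergence and Lemma \ref{FN}, the lemniscate has length at most $(2nA'-\delta+o(1))s$ in $D(0,A's)$. Thus
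$$\ell_0-\ell(p)\geq\big(\delta-O(1/A)-o(1)\big)s,$$
and the claim follows on taking $A$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that
\begin{equation}\label{abs}
|\ell_0-\ell(p)|\ll\D(p)
\end{equation}
for all $p$, which implies (ii). By Lemma \ref{crude} and \eqref{l0}, the left-hand side is always $O(n)$. If $n\geq n_0$, we may therefore assume $\D(p)\le\eps_0n$, and apply Proposition \ref{key}(i) at a minimizing point in \eqref{D-def}. For each of the finitely many $n<n_0$, we may assume that $\D(p)$ is small, and apply Proposition \ref{local}.

In the setting of (iii), the subadditivity of $\omega$ gives
$$K_p(z)\geq K_p(z_0)+(m-2k)\,\omega(|z-z_0|)$$
for every $z$. Hence $\D(p)=K_p(z_0)$. If $n\geq n_0$ and $\D(p)\le\eps_0n$, the estimate in (iii) is Proposition \ref{key}(i). Otherwise its right-hand side is $\gg\D(p)$, and it follows from \eqref{abs}.

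We turn to (i). By Lemma \ref{crude} and \eqref{l0}, there is an absolute constant $M$ such that $\ell(p)\le\ell_0\exp(-\D(p)/(2n))$ whenever $\D(p)\geq Mn$. Since $\ell_0\asymp n$ and $1-x\le e^{-x}$, it remains to show that
\begin{equation}\label{lower}
\ell_0-\ell(p)\geq c\D(p)\qquad\text{whenever }\D(p)\le Mn,
\end{equation}
for some absolute $c>0$. For $n$ larger than an absolute constant, this follows from Proposition \ref{micro} when $\D(p)\le\eps n$, and from Proposition \ref{macro} and \eqref{l0} otherwise.

Fix one of the finitely many remaining degrees. By Proposition \ref{local}, we may assume that $c_n\le\D(p)\le Mn$ for some $c_n>0$. By Lemma \ref{size-lem}, the normalization of $p$ then lies in a compact set of normalized polynomials that does not contain $p_0$. The length is a continuous function of the coefficients \cite[Lemma 4]{EH}. By Theorem \ref{zhang}, $\ell_0-\ell(p)$ is positive on this set, and so it is bounded below there by a positive constant. This proves \eqref{lower}.
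\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We have
$$\log\Big(1+\sum_\zeta|\zeta-z_0|\Big)\le K_p(z_0)\le\sum_\zeta|\zeta-z_0|.$$
So Lemma \ref{size-lem} gives $\log(1+\|p\|)\ll\D(p)\le\|p\|$, and the first claim follows from \eqref{two-sided}.

If $\overline{E_1}$ is connected, then it is a continuum of logarithmic capacity $1$, and so has diameter at most $4$. By the Gauss--Lucas theorem, $|\zeta-z_0|\le4$ for all critical points $\zeta$ and all $z_0\in\partial E_1$. Hence $\D(p)\asymp\|p\|$ and $\D(p)\le4n$, and \eqref{two-sided} gives the second claim.
\end{proof}

\end{document}
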